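\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{la}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\re{\operatorname{Re}}

\begin{document}
\title[Ritt's second theorem for entire functions]{Ritt's second theorem
for entire functions satisfying algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove an analogue of Ritt's second theorem for the equation
$f(g)=h(k)$, where $f$ and $h$ are entire solutions of algebraic
differential equations and $g$ and $k$ are entire functions of finite
iterated order. Unless $g$ and $k$ are algebraically dependent, the
equation reduces to one in which an outer function is $z^n$, a Chebyshev
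polynomial, $z^n+z^{-n}$, $e^z$, $\cos z$ or $\cos\sqrt z$.
\end{abstract}
\maketitle

\section{Introduction}
Let $f,g,h,k$ be nonconstant entire functions such that
\begin{equation}\label{main}
f(g)=h(k).
\end{equation}
We ask how these two factorizations of one function can be related.
With $T_n$ denoting the $n$-th Chebyshev polynomial, we call the functions
\[
z^n,\quad T_n(z),\quad z^n+z^{-n}\quad (n\in\N),\qquad
e^z,\quad \cos z,\quad \cos\sqrt z
\]
{\em Euclidean}. An entire function has {\em finite iterated order} if
its maximum modulus is eventually bounded by some iterate of the
exponential function. Our result is as follows.

\begin{thm}
Let $f,g,h,k$ be nonconstant entire functions satisfying~\eqref{main}.
Suppose that $f$ and $h$ satisfy algebraic differential equations and that
$g$ and $k$ have finite iterated order. Then either $g$ and $k$ are
algebraically dependent or, possibly after interchanging $(f,g)$ and
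$(h,k)$, we have
\begin{equation}\label{concl}
g=L(G),\qquad E(G)=\varphi(k),\qquad f(L)=\ell(E),\qquad h=\ell(\varphi),
\end{equation}
where $E$ is Euclidean, $G$ and $\varphi$ are entire, $L$ is a Laurent
polynomial, and $\ell$ is holomorphic in $\C$ or $\C^*=\C\setminus\{0\}$.
If $E$ is transcendental, then $L$ is affine.
\end{thm}

Conversely, \eqref{concl} implies~\eqref{main}. The essential relation is
$E(G)=\varphi(k)$, and it has nontrivial solutions for every Euclidean
$E$. Indeed, let $\psi$ be entire and put
$\theta=z+\psi(\cos nz)\sin nz$. Then
$(z\psi(z^n))^n$ is an entire function of $z^n$, and
$\exp(z+\psi(e^z))$ is an entire function of $e^z$. Moreover,
\[
T_n(\cos\theta)=\tfrac12\bigl((e^{i\theta})^n+(e^{i\theta})^{-n}\bigr)
=\cos n\theta=\cos\sqrt{(n\theta)^2}
\]
is an entire function of $\cos nz$. In the first alternative of the
theorem, Picard's theorem shows that $g$ and $k$ are Laurent polynomials in
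one entire function; see~\cite[\S2]{Pak10}. We do not analyse that case
further.

\begin{cor}\label{cor1}
Let $F$ be a nonconstant entire function of finite iterated order which
satisfies an algebraic differential equation. Then the conclusion of the
theorem holds for any two factorizations $F=f(g)=h(k)$ into entire
functions.
\end{cor}

The functions $F$ in Corollary~\ref{cor1} form a ring which is closed under
differentiation, integration and, by a theorem of Ostrowski~\cite{Ost},
composition. It contains the entire solutions of linear
differential equations with polynomial coefficients, and hence all
functions built from these by the operations mentioned. Conjecturally,
every entire solution of an algebraic differential equation has finite
iterated order; see~\cite{Hay96}.

We say that $f$ is {\em rigid} if the diagonal is the only irreducible
algebraic curve on which $f(x)=f(y)$. An example is $z+e^z$.

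\begin{cor}\label{cor2}
If in the theorem $f$ and $h$ are rigid, then there is an entire function
$\varphi$ such that either $g=\varphi(k)$ and $h=f(\varphi)$, or
$k=\varphi(g)$ and $f=h(\varphi)$.
\end{cor}

We turn to earlier work. For polynomials, equation~\eqref{main} is the
subject of Ritt's second theorem~\cite{Rit}, in which only powers and
Chebyshev polynomials appear. For Laurent polynomials
see Bilu and Tichy~\cite{BT} and Pakovich~\cite{Pak09}. The closest
published results for entire functions assume that two of the four
functions are polynomials. Pakovich~\cite{Pak10} treated polynomial $f$
and $h$, and Lysenko~\cite{Lys} treated polynomial $g$ and $k$. In both
cases $g$ and $k$ are algebraically dependent. It is pointed out
in~\cite{Pak10} that results like Ritt's were lacking for double
decompositions of entire functions. Eremenko and Rubel~\cite{ER} showed
that greatest common right factors exist. Recently Ma, Wang and
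Yao~\cite{MWY} proved that $g=\pm k+c$ if $f=h$ is periodic.

Permutable functions correspond to the case $(h,k)=(g,f)$.
Bergweiler~\cite{Ber} used a theorem of Steinmetz~\cite{Ste} to transfer an
algebraic differential equation from a transcendental entire function to
any other which is permutable with it. That argument is our starting point.
We show that the differential equation also restricts the form of the
identity itself. We have not been able to remove either of the two
hypotheses of the theorem, so the problem of describing all entire
solutions of~\eqref{main} is not settled here.

The main tool is a version of Steinmetz's theorem for functions built from
the branches of $k^{-1}$ (Lemma~\ref{stein}). Its proof adapts the
auxiliary polynomial method of Steinmetz, Brownawell~\cite{Bro} and Gross
and Osgood~\cite{GO}, with harmonic measure on fibre products
(Lemma~\ref{harm}) in place of the Nevanlinna characteristic. It follows
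that the correspondences $g\circ k^{-1}\circ k\circ g^{-1}$ preserve the
differential equation of $f$, and hence a projective structure
(Lemma~\ref{proj}). The latter step is an instance of Lie's classification
of pseudogroups in one variable; compare~\cite{Cas}. For rational
functions, multiple fibre products were used in a related way by
Pakovich~\cite{Pak18}. For the notation and the basic results of Nevanlinna
theory we refer to~\cite{Hay64}. Estimates of characteristics are
understood to hold outside a set of finite measure.

\section{Lemmas}
In this section $f,g,h,k$ are as in the theorem, $g$ and $k$ are
algebraically independent, and $F=f(g)=h(k)$. The letter $C$ denotes
various positive constants.

Put $\mu(t)=\log\max\{M(t,g),M(t,k)\}$. Since $g$ and $k$ are not both
polynomials, $\mu(t)/\log t\to\infty$. Moreover,
\[
\liminf_{t\to\infty}\frac{\log\mu(t^3)}{\mu(t)}=0.
\]
For otherwise $x_n=\mu(2^{3^n})$ satisfies $x_{n+2}\geq \exp x_n$ for large
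$n$, whereas $x_n$ is bounded by a fixed iterate of $\exp$ evaluated
at~$n$. Thus there is a sequence of numbers $r\to\infty$ for which
$\Lambda:=\mu(r^2+1)$ satisfies $\log\Lambda=o(\mu(r/2))$. From now on $r$
runs through this sequence. Define $R$ and $\rho$ by
\[
M(R,f)=M(\rho,h)=M(r,F).
\]
P\'olya's inequality~\cite[Theorem~2.9]{Hay64} says that
\begin{equation}\label{polya}
M(t,f(g))\geq M(cM(t/2,g),f)
\end{equation}
for some $c>0$ and large $t$. Applied to both factorizations, it gives
$\max\{R,\rho\}\geq c\,e^{\mu(r/2)}$. Passing to a subsequence and
interchanging $(f,g)$ and $(h,k)$ if necessary, we may assume that
\begin{equation}\label{scale}
\rho\leq R,\qquad r=R^{o(1)},\qquad \Lambda=R^{o(1)},\qquad
\frac{\log\rho}{\log R}\to\lambda\in[0,1].
\end{equation}

By an {\em $N$-curve} we mean the normalization $Z$ of an irreducible
component of
\[
\{(z_0,\dots,z_N)\in\C^{N+1}:k(z_0)=\dots=k(z_N)\}.
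\]
On the Riemann surface $Z$ we have the nonconstant holomorphic functions
\[
z_j,\qquad u_j=g(z_j),\qquad v=k(z_j),\qquad s=F(z_j)=f(u_j)=h(v).
\]
Let $\cO$ be the $\C$-algebra generated by all $g^{(i)}(z_j)$ and
$k^{(i)}(z_j)$, $i\geq0$, and let $\cK$ be its field of fractions. Then
$\cK$ is closed under $d/dv$ and $d/du_j$. Fix $o\in Z$ and let $\Omega$ be
the component containing $o$ of the set where
\[
|s|<M(r,F),\quad |v|<r\rho,\quad\text{and}\quad
|z_j|<r^2,\quad |u_j|<rR\quad\text{for all }j.
\]
The domain $\Omega$ is relatively compact, and it contains any given
compact set for large $r$. So the choice of $o$ is immaterial. Let $\Gamma$
be the part of $\partial\Omega$ where $|s|=M(r,F)$. On $\Gamma$ we have
$|u_j|\geq R$ and $|v|\geq\rho$.

\begin{la}\label{harm}
Let $Z$ be a fixed $N$-curve. The following hold as $r\to\infty$.

{\rm(a)} For fixed $i$ we have $|g^{(i)}(z_j)|\leq R^{1+o(1)}$ and
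$|k^{(i)}(z_j)|\leq\rho R^{o(1)}$ in $\Omega$. In particular, each element
of $\cO$ is bounded in $\Omega$ by a fixed power of $R$.

{\rm(b)} The harmonic measure of $\partial\Omega\setminus\Gamma$ at $o$
tends to $0$.

{\rm(c)} If $\Phi$ is holomorphic on $Z$, with $|\Phi|\leq R^C$ in $\Omega$
and $|\Phi|\leq R^{-1}$ on $\Gamma$ for all large $r$, then $\Phi=0$.
\end{la}
{\em Proof}.
(a) The connected set $z_j(\Omega)$ contains a fixed disk. Hence there is
a fixed $\delta\in(0,1)$ such that each $z\in z_j(\Omega)$ can be joined in
$z_j(\Omega)$ to the circle $|\zeta-z|=\delta$. On the joining curve
$|g|\leq rR$, and in the disk $|\zeta-z|\leq\delta$ we have
$\log|g|\leq\Lambda$. Beurling's projection theorem~\cite[\S IV.5]{Nev}
gives
\[
\log|g(\zeta)|\leq\log (rR)+C\Lambda|\zeta-z|^{1/2}
\]
in this disk. Cauchy's estimate on $|\zeta-z|=\Lambda^{-2}$ yields
$|g^{(i)}(z)|\leq CrR\Lambda^{2i}$. The same argument applies to $k$,
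and (a) follows from~\eqref{scale}.

(b) Let $(w,H,t)$ be one of the triples $(z_j,F,r)$, $(u_j,f,R)$ and
$(v,h,\rho)$. Then $w$ maps $\Omega$ into a component $D$ of
$\{\zeta:|\zeta|<rt,\ |H(\zeta)|<M(t,H)\}$. The complement of $D$ meets
every circle about $0$ of radius at least $t$. By Beurling's theorem, the
harmonic measure of $|\zeta|=rt$ with respect to $D$ is $O(r^{-1/2})$ at
$w(o)$. Its composition with $w$ is a nonnegative harmonic function in
$\Omega$ which tends to $1$ at those points of
$\partial\Omega\setminus\Gamma$ where $|w|=rt$. Summing over the triples
gives (b).

(c) By (b) and the two constants theorem,
$\log|\Phi(o)|\leq(-1+o(1))\log R$. Thus $\Phi(o)=0$, and $o$ was
arbitrary.\qed

\medskip
Next comes the analogue of Steinmetz's theorem.

\begin{la}\label{stein}
Let $Z$ be an $N$-curve. Let $w=u_0$, or let $w=v$ and $\lambda>0$. Denote
by $\cM$ the field of all $\phi(w)$ with $\phi$ meromorphic in $\C$. Then
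$\cK$ and $\cM$ are linearly disjoint over $\C(w)$. In particular,
$\cK\cap\cM=\C(w)$.
\end{la}
{\em Proof}.
Suppose that $\sum_{i=1}^m a_i\phi_i=0$, where the $a_i\in\cO$ are not all
zero and the $\phi_i\in\cM$ are linearly independent over $\C(w)$. Let
$\cA_d$ be the $\C(w)$-span of the monomials of degree at most $d$ in the
$a_i$. Its dimension grows at most polynomially in $d$. We can therefore
fix $d$ such that $H:=\dim\cA_{d+1}\leq2\dim\cA_d$.

Since $\C(w)$ is algebraically closed in $\cM$, the ring
$\cK\otimes_{\C(w)}\cM$ is an integral domain. Multiplication by
$\sum a_i\otimes\phi_i\neq0$ thus maps $\cA_d\otimes\cM$ injectively into
$\cA_{d+1}\otimes\cM$. The image consists of elements which vanish as
functions on $Z$. Hence the $\cM$-span of $\cA_{d+1}$ has dimension
$H'\leq H/2$. So $\cA_{d+1}$ has a basis of monomials $b_1,\dots,b_H$ with
\[
b_l=\sum_{i=1}^{H'}\phi_{li}(w)b_i
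\]
for certain $\phi_{li}$ meromorphic in $\C$. Choose $a\in\C$ where all
$\phi_{li}$ are finite.

For $n\in\N$ we have $H(n+1)>2nH'$. Thus there are polynomials $P_l$ of
degree at most $n$, not all zero, such that each $\sum_lP_l\phi_{li}$
vanishes to order at least $2n$ at $a$. The function
\[
\Phi=(w-a)^{-2n}\sum_{l=1}^HP_l(w)b_l
\]
is nonzero and holomorphic on $Z$, and
$|\Phi|\leq C_n(1+|w|)^{-n}\max_l|b_l|$. Now $\max_l|b_l|\leq R^C$ in
$\Omega$, and $|w|\geq R^c$ on $\Gamma$ for some $c>0$, with $C$ and $c$
independent of $n$. For large $n$ this contradicts
Lemma~\ref{harm}(c).\qed

\medskip
We write $S(\sigma)=\sigma'''/\sigma'-\frac32(\sigma''/\sigma')^2$ for the
Schwarzian derivative. The following lemma is the only place in the proof
of the theorem where a differential equation is assumed.

\begin{la}\label{proj}
Suppose that $f$ is transcendental. Then there is a rational function $q$
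with the following property. If, on any $1$-curve, we write locally
$u_1=\sigma(u)$ with $u=u_0$, then
\begin{equation}\label{schw}
q(\sigma)\sigma'^2+S(\sigma)=q(u).
\end{equation}
\end{la}
{\em Proof}.
Let $n\geq1$ be minimal such that $f,f',\dots,f^{(n)}$ are algebraically
dependent over $\C(u)$. The ideal of relations is generated by an
irreducible polynomial $P(u;y)$ in $y=(y_0,\dots,y_n)$. By
Lemma~\ref{stein}, $P$ also generates the ideal of relations over $\cK$.
Since $f(u)=f(\sigma)$, the vector of derivatives of $f$ at $u$ is obtained
from that at $\sigma$ by an invertible triangular matrix $B$ with entries
in $\cK$. Thus $P(\sigma;B^{-1}y)$ is a relation over $\cK$ of the same
degree as $P$, so that
\begin{equation}\label{inv}
P(u;By)=cP(\sigma;y)\quad\text{for some }c\in\cK.
\end{equation}

Give $y_i$ the weight $i$. Let $P_w$ be the part of $P$ of weight $w$, let
$m$ be the largest weight that occurs, and normalize $P$ so that one
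coefficient of $P_m$ equals $1$. The vector field $t^{i+1}\partial_t$, acting
on $\sum y_jt^j/j!$, induces a derivation $D_i$ of $\C[y]$ which lowers
weights by $i$. For $i\geq2$, $D_{i+1}$ is a multiple of $[D_1,D_i]$.
The series $(\sigma(u+t)-\sigma(u))/\sigma'(u)$ is the time one map of a
formal vector field $(c_1t^2+c_2t^3+\dots)\partial_t$, where
$c_1=\sigma''/(2\sigma')$ and $c_2=S(\sigma)/6$. Therefore $P(u;By)$ arises
from $P(u;y)$ by applying $\exp(c_1D_1+c_2D_2+\dots)$ and then multiplying
the part of weight $w$ by $\sigma'^w$.

Comparing the parts of weight $m$ in~\eqref{inv} gives $c=\sigma'^m$ and
$P_m(\sigma;y)=P_m(u;y)$. If $P_m$ has a nonconstant coefficient $\chi$, then
$\chi(\sigma)=\chi(u)$, and we take $q=S(\chi)$. So assume that $P_m$ has
constant coefficients. In weight $m-1$ we find that
\[
\sigma'P_{m-1}(\sigma;y)=P_{m-1}(u;y)+c_1D_1P_m.
\]
If $D_1P_m\neq0$, then a suitable coefficient yields a rational function
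$\chi$ with
\begin{equation}\label{conn}
\chi(\sigma)\sigma'+\sigma''/\sigma'=\chi(u),
\end{equation}
and we take $q=\chi'-\chi^2/2$. If $D_1P_m=0$ and $P_{m-1}\neq0$, we obtain
\begin{equation}\label{tens}
\chi_0(\sigma)\sigma'^j=\chi_0(u)
\end{equation}
with $j=1$ and a rational function $\chi_0\neq0$. Note that~\eqref{tens}
implies~\eqref{conn} with $\chi=\chi_0'/(j\chi_0)$. If $D_1P_m=0$ and
$P_{m-1}=0$, then
\[
\sigma'^2P_{m-2}(\sigma;y)=P_{m-2}(u;y)+c_2D_2P_m,
\]
which gives~\eqref{schw} unless $D_2P_m=0$.

There remains the case that $D_iP_m=0$ for all $i$. Then $P\neq P_m$, since
otherwise $f(\tau)$ would satisfy the differential equation for every
locally univalent $\tau$, which is absurd. The highest nonzero part $P_w$
with $w<m$ now gives~\eqref{tens} with $j=m-w$. In all cases $q$ depends
only on $P$.\qed

\medskip
We now split off a common left factor. Let $\cF$ be the field of all
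meromorphic functions $\phi$ in $\C$ such that $\phi(u_0)=\phi(u_1)$ on
every $1$-curve. Clearly $f\in\cF$. The next lemma uses the greatest common
right factor of $\cF$; compare~\cite{ER}.

\begin{la}\label{left}
There are nonconstant entire functions $f_0\in\cF$ and $h_0$, and a function
$\ell$ holomorphic in $\C$ or $\C^*$, such that
\[
f_0(g)=h_0(k),\qquad f=\ell(f_0),\qquad h=\ell(h_0).
\]
Moreover, $W:=f_0(\C)$ is $\C$ or $\C^*$, and each $\phi\in\cF$ has the
form $\kappa(f_0)$ with $\kappa$ meromorphic in $W$.
\end{la}
{\em Proof}.
Call $x,y\in\C$ equivalent if $(x,y)$ lies on a germ of an analytic curve
on which $\phi(x)=\phi(y)$ for all $\phi\in\cF$. An equivalence class is a
simultaneous function element, possibly ramified, of the functions
$\phi\circ f^{-1}$. As in the Weierstrass theory, these elements form a
Riemann surface $W$. The quotient map $f_0:\C\to W$ is holomorphic, and
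each $\phi\in\cF$ is a meromorphic function of $f_0$. In particular
$f=\ell(f_0)$ with $\ell$ holomorphic and nonconstant. So $W$ is neither
compact nor hyperbolic, and we may take $W=\C$ or $W=\C^*$.

If $k(z)=k(z')$, then $g(z)$ and $g(z')$ are equivalent. Hence
$f_0\in\cF$, and $f_0(g)=h_0(k)$ with $h_0$ holomorphic in $k(\C)$. Also
$h=\ell(h_0)$ there. If $k$ omits a value, then $\ell(h_0)$ is bounded near
that value, so $h_0$ has no essential singularity there. If the limit of
$h_0$ is not in $W$, it is a removable singularity of $\ell$, and so
$W=\C^*$. Replacing $f_0$ by $1/f_0$ if necessary, we may assume that this
limit is $0$.\qed

\medskip
We shall use the following consequence of the second main theorem. If
$f_0$ is transcendental and $\kappa$ is meromorphic and nonconstant in $W$,
then
\begin{equation}\label{lower}
T(t,f_0)=O(T(t,\kappa(f_0))).
\end{equation}
We consider three types of differentials $\omega$, each with an integer $m$
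and an entire function $U$ which inverts $\int\omega$:
\[
\begin{array}{llll}
\text{(i)}&\omega=w^{1/n-1}dw,&m=n\in\N,&U(\xi)=(\xi/n)^n;\\[2pt]
\text{(ii)}&\omega=dw/w,&m=1,&U(\xi)=e^\xi;\\[2pt]
\text{(iii)}&\omega=dw/\sqrt{w^2-1},\quad&m=2,&U(\xi)=\cosh\xi.
\end{array}
\]
In each case the fibres of $U$ are the orbits of a discrete group of maps
$\xi\mapsto\varepsilon\xi+c$ with $\varepsilon^m=1$.

\begin{la}\label{affine}
Suppose that $f_0$ is transcendental. After an affine change of the
$w$-coordinate, there is an $\omega$ as above such that
$f_0^*\omega=\alpha(u)\,du$ satisfies
\[
\alpha^m=\psi e^p
\]
with a rational function $\psi$ and a polynomial $p$. For types {\rm(i)}
and {\rm(iii)}, $f_0$ takes every value infinitely often.
\end{la}
{\em Proof}.
The function $f$ is transcendental, and Lemma~\ref{proj} shows that
$(q-S(f))/f'^2\in\cF$. By Lemma~\ref{left} and the chain rule for the
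Schwarzian,
\[
S(f_0)+\eta(f_0)f_0'^2=q
\]
with $\eta$ meromorphic in $W$. Let $u$ be a point where $q$ is finite and
$f_0$ has local degree $d$, and put $w=f_0(u)$. Comparing poles, we see that
$\eta(\zeta)=c(\zeta-w)^{-2}+O(|\zeta-w|^{-1})$ with $d^2(1-2c)=1$. So $d$
depends only on $w$. We write $d=n(w)$ if $w$ is taken infinitely often,
and put $n(w)=\infty$ for all other $w\in\C$.

The second main theorem gives $\sum_w(1-1/n(w))\leq1$. Thus either
$n(w)\neq1$ for at most one $w$, which we move to $0$, or $n(w)=2$ for two
values, which we move to $\pm1$. We choose type (i) with $n=n(0)$ or type
(ii) in the first case, according as $n(0)$ is finite or not, and type (iii)
in the second. Then $\alpha^m$ has only finitely many zeros and poles, so
$\alpha^m=\psi e^p$ with $p$ entire. Put
\begin{equation}\label{defa}
a=\frac{\alpha'}{\alpha}=\frac1m\Bigl(\frac{\psi'}{\psi}+p'\Bigr).
\end{equation}
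Locally $f_0=U(A)$ with $A'=\alpha$. Since $S(A)=a'-a^2/2$, we get
\begin{equation}\label{ric}
q-a'+\tfrac12a^2=\eta_1(f_0)f_0'^2,
\end{equation}
where $\eta_1=\eta-S(U^{-1})$ is meromorphic in $W$. If $\eta_1=0$, then
Clunie's lemma~\cite[Lemma~3.3]{Hay64} gives
$m(t,a)=o(T(t,a))+O(\log t)$. As $a$ has finitely many poles, it is
rational, and $p$ is a polynomial.

For type (i), the left side of~\eqref{ric} has only finitely many poles,
and this implies that $w\eta_1(w)$ is entire. By Wiman--Valiron
theory~\cite{Hay74}, there are arbitrarily large $t$ such that $f_0$ takes
each value $w$ of modulus $M(t,f_0)$ at a point $u$ with $|u|\sim t$ and
$f_0^{(i)}(u)\sim(\nu/u)^if_0(u)$ for $i\leq3$. Here $\nu$ is the central
index. At such a point $a'-a^2/2=O(\nu^2/t^2)$, so~\eqref{ric} gives
$|w^2\eta_1(w)|\leq t^C=o(|w|)$. Hence $\eta_1=0$.

For types (ii) and (iii), the lemma on the logarithmic derivative gives
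\begin{equation}\label{small}
T(t,\alpha^m)=o(T(t,f_0)).
\end{equation}
The right side of~\eqref{ric} has the form $\kappa(f_0)\alpha^2$, and it
follows from~\eqref{lower} and~\eqref{small} that $\kappa$ is constant. If
$\kappa\neq0$, then~\eqref{ric} yields $T(t,e^p)=O(T(t,p)+\log t)$, so that
$p$ is constant.\qed

\begin{la}\label{regular}
In Lemma~\ref{affine} the polynomial $p$ is constant. Thus $\omega$ is of
type {\rm(ii)} or {\rm(iii)}, and $\alpha^2$ is rational.
\end{la}
{\em Proof}.
The second claim follows from the first, since for type (i) the function
$f_0=U(A)$ would have polynomial growth. Suppose that $d=\deg p\geq1$, and
let $a$ be as in~\eqref{defa}.

{\em Step 1.}
The set where $|u|$ is large and $\re p(u)<0$ consists of $d$ sector-like
regions. In each of them we fix a branch of $\alpha$ and put
$A_\infty(u)=-\int_u^\infty\alpha$, integrating along the path on which
$p-p(u)$ is real and negative. Repeated integration by parts gives the
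uniform asymptotic expansion
\begin{equation}\label{asym}
A_\infty(u)/\alpha(u)\sim\hat b(u),
\end{equation}
where $\hat b=m/p'+\dots$ is the unique formal Laurent series in $1/u$
which solves $b'+ab=1$. Moreover, $f_0=U(c+A_\infty)$ with a constant $c$
depending only on the region.

Let $Z$ be a $1$-curve and write $u=u_0$, $x=u_1$ and $x'=dx/du$. Since
$f_0(x)=f_0(u)$, we have
\begin{equation}\label{firstint}
\psi(x)e^{p(x)}x'^m=\psi(u)e^{p(u)}.
\end{equation}
Thus $\cE:=e^{p(x)-p(u)}=\Phi_1/\Phi_2$ with $\Phi_1,\Phi_2\in\cO$. Choose
$o$ with $\Phi_2(o)\neq0$, and let $\Omega'$ be the component of
$\Omega\cap\{|u|<R\}$ containing $o$. By Lemma~\ref{harm}(b), the part of
$\partial\Omega'$ where $|u|<R$ has harmonic measure $o(1)$ at $o$. For
small $c>0$, the inequality $\re p(u)\leq-cR^d$ holds on at least a third of
the circle $|u|=R$. So it holds on a part of $\partial\Omega'$ of harmonic
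measure at least $1/3-o(1)$. By Lemma~\ref{harm}(a) and the two constants
theorem, the part where $|\Phi_2|<R^{-C}$ has harmonic measure at most
$1/10+o(1)$ if $C$ is large. We thus find $\Gamma'\subset\partial\Omega'$,
of harmonic measure at least $1/5$, on which
\[
|u|=R,\qquad \re p(u)\leq-cR^d,\qquad |\cE|\leq R^C.
\]
It follows that $\re p(x)\leq-cR^d/2$ and $R/C\leq|x|\leq rR$ on $\Gamma'$.
Therefore $A_\infty(u)$ and $A_\infty(x)$ tend to $0$ uniformly on
$\Gamma'$. Since $f_0(x)=f_0(u)$ and the group of $U$ is discrete, we deduce
that
\begin{equation}\label{exact}
A_\infty(x)^m=A_\infty(u)^m\quad\text{on }\Gamma'
\end{equation}
for large $r$.

{\em Step 2.}
We show that $u$, $x$ and $\cE$ are algebraically dependent. By~\eqref{asym}
and~\eqref{exact}, on $\Gamma'$ the function $\cE$ agrees, up to
$O(R^{-J})$ for any given $J$, with a sufficiently long truncation of
\[
\hat\cE=\frac{\psi(u)\hat b(u)^m}{\psi(x)\hat b(x)^m}.
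\]
This is $(u/x)^j$, for some integer $j$, times a formal power series in
$1/u$ and $1/x$. If $Q$ is a polynomial of degree at most $D$ in each of
three variables, then $(ux)^{-(1+|j|)D}Q(u,x,\hat\cE)$ is such a power
series as well. There are fewer than $(D+1)^3$ monomials of total degree
less than $D^{3/2}$ in two variables. So we can choose $Q\neq0$ such that
none of them occurs in this series. The element
$\Phi=\Phi_2^DQ(u,x,\cE)$ of $\cO$ then satisfies
\[
|\Phi|\leq R^{CD}\ \text{ in }\Omega',\qquad
|\Phi|\leq R^{CD-D^{3/2}}\ \text{ on }\Gamma'
\]
for large $r$, with $C$ independent of $D$ and $o$. If $D$ is large, the two
constants theorem gives $\Phi(o)=0$ whenever $\Phi_2(o)\neq 0$. Hence
$\Phi=0$.

{\em Step 3.}
We show that $\cF$ contains a function $\psi_1e^p$ with $\psi_1\neq0$
rational. Suppose first that $u$ and $x$ are algebraically dependent on
every $1$-curve. By~\eqref{firstint}, both $p(x)-p(u)$ and its exponential
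are then algebraic functions of $u$, and hence constant. So
$p'(x)x'=p'(u)$, and $\psi e^p/p'^m\in\cF$.

Suppose now that $u$ and $x$ are algebraically independent on some
$1$-curve. By Step~2, $K=\C(u,x,x')$ is a finite extension of $\C(u,x)$.
The partial derivative $\partial=\partial/\partial x$ extends to $K$. We
denote the derivation $d/du$ of $K$ by a prime. It equals
$\partial/\partial u+x'\partial$, so that
$\partial(y')=(\partial y)'+(\partial x')\,\partial y$ for $y\in K$.
By~\eqref{firstint},
\[
x''=a(u)x'-a(x)x'^2.
\]
Applying $\partial$, we find that $y=\partial x'+a(x)x'$ satisfies
$y'=a(u)y-y^2$. Here $y\neq0$, for otherwise $x'\alpha(x)$ would be
independent of $x$, although $\alpha$ is not algebraic. Thus $b=1/y\in K$
satisfies
\begin{equation}\label{lin}
b'+a(u)b=1.
\end{equation}
Applying $\partial$ again gives
$(\partial b)'=-(\partial x'+a(u))\,\partial b$. If $\partial b\neq0$, then
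the logarithmic derivative of $x'b\,\partial b$ is
\[
\bigl(a(u)-a(x)x'\bigr)+\bigl(y-a(u)\bigr)-\bigl(\partial x'+a(u)\bigr)=-a(u).
\]
Then $e^{p(u)}\in K\subset\cK$, contrary to Lemma~\ref{stein}. Hence
$\partial b=0$, and $b$ is an algebraic function of $u$. As $\alpha$ is not
algebraic, \eqref{lin} has at most one algebraic solution. So $b$ is
rational, and $A_\infty=\alpha b$. Now~\eqref{exact} says that $\psi b^me^p$
takes equal values at $u_0$ and $u_1$ on an infinite, relatively compact
subset of each $1$-curve. Therefore $\psi b^me^p\in\cF$.

{\em Step 4.}
By Lemma~\ref{left} we have $\psi_1e^p=\kappa(f_0)$, with $\kappa$
nonconstant. For type (ii) this contradicts~\eqref{lower}
and~\eqref{small}. For the other types $f_0$ takes every value infinitely
often, so $\kappa$ is entire and has no zeros. Then $\kappa(f_0)$ is the
exponential of a transcendental entire function and has infinite order.
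This is again a contradiction.\qed

\medskip
The next lemma shows that $\alpha$ cannot have zeros if $k$ is much smaller
than $g$.

\begin{la}\label{zeros}
Suppose that $f_0$ is transcendental and that $\chi=\alpha^2$ has a zero.
Suppose also that for every $N$ there is an $N$-curve on which
$u_0,\dots,u_N$ are distinct functions. Then $\lambda>0$.
\end{la}
{\em Proof}.
Let $\Delta$ be a small open disk about a zero $u^*$ of $\chi$, and let
$\Delta'$ be a union of small open disks about the finite poles of $\chi$.
Choose $n$ such that $f_0$ is at most $n$-valent in $\Delta\cup\Delta'$.
Take an $N$-curve as in the hypothesis, with $N>n$. At all points of a dense
subset, the $u_j$ are distinct points of one fibre of $f_0$. Hence at every
point of the curve at most $n$ of the $u_j$ lie in $\Delta\cup\Delta'$.

Since $f_0(u_j)=h_0(v)$, the function
\begin{equation}\label{defB}
B=\chi(u_j)\,\frac{g'(z_j)^2}{k'(z_j)^2}=\Bigl(\frac{h_0^*\omega}{dv}\Bigr)^2
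\end{equation}
does not depend on $j$. At each point we may evaluate it with some $j\leq n$
for which $u_j\notin\Delta'$. This shows that
$B_1=B\prod_{l=0}^nk'(z_l)^2$ is holomorphic, and that $|B_1|\leq R^C$ in
$\Omega$ with $C$ independent of $N$. Put
\[
\Phi=B_1^n\prod_{j=0}^N\frac{k'(z_j)^2}{u_j-u^*}.
\]
For each of the at most $n$ indices $j$ with $u_j\in\Delta$ we use one factor
$B_1$ and write
\[
B_1\frac{k'(z_j)^2}{u_j-u^*}
=\frac{\chi(u_j)}{u_j-u^*}\,g'(z_j)^2\prod_{l=0}^nk'(z_l)^2.
\]
We see that $\Phi$ is holomorphic and bounded in $\Omega$ by a fixed power
of $R$. If $\lambda=0$, then Lemma~\ref{harm}(a) gives
$|\Phi|\leq R^{nC-N-1+o(1)}$ on $\Gamma$. For large $N$ this contradicts
Lemma~\ref{harm}(c).\qed

\medskip
Finally, let $\omega$ be of type (ii) or (iii), and let $f_1$ be any
nonconstant entire function such that $(f_1^*\omega/du)^2$ is rational. Then
\[
(f_1^*\omega/du)^2=P_1^2/Q_1
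\]
with polynomials $P_1$ and $Q_1$, chosen as follows. For type (ii),
$Q_1=\prod(u-a)^2$, the product being taken over the distinct zeros of
$f_1$. For type (iii), $Q_1=\prod(u-a)$, the product being taken over the
distinct zeros of $f_1^2-1$ of odd multiplicity. Every zero of $P_1$ is a
zero of $P_1^2/Q_1$.

We call $f_1$ {\em special} if $P_1$ is constant. Integration shows that a
special function has the form $e^{au+b}$ or $(au+b)^n$ for type (ii). For
type (iii) it has the form $\cos(au+b)$, $\pm\cos\sqrt{au+b}$ or
$\pm T_n(au+b)$, according as $\deg Q_1$ is $0$, $1$ or $2$. A larger degree
would make $f_1$ bounded.

\begin{la}\label{taut}
Let $f_1$ and $f_2$ be two functions as above, for the same $\omega$. Let $x$
and $y$ be holomorphic for large $|z|$, with $f_1(x)=f_2(y)$ and
$|x|+|y|\to\infty$ as $z\to\infty$. If $x$ or $y$ has an essential
singularity at $\infty$, then $f_1$ or $f_2$ is special.
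\end{la}
{\em Proof}.
We use Nevanlinna theory in a neighbourhood of $\infty$ (see~\cite{Bie}) and
denote by $\varepsilon(t)$ any term which is $o(T(t,x)+T(t,y))$. With
$\gamma=x'^2/Q_1(x)$ and $\delta=y'^2/Q_2(y)$ we have
\[
P_1(x)^2\gamma=P_2(y)^2\delta.
\]
At a pole of $\gamma$ or $\delta$, the definition of $Q_1$ and $Q_2$ shows
that $Q_1(x)=Q_2(y)=0$. So there are no poles for large $|z|$.

Fix a closed disk $\Delta$ whose interior contains the zeros of $P_1$. If
$|z|$ is large and $x\in\Delta$, then $|y|$ is large, and so
$|P_1(x)|^{-2}\leq C|\gamma/\delta|$. Moreover, for $x\in\Delta$ the function
$|\gamma|$ is bounded by a constant times a finite sum of terms
$|x'/(x-a)|^2$. Counting zeros and using the lemma on the logarithmic
derivative, we obtain
\[
T(t,P_1(x)^{-2})\leq T(t,1/\delta)+\varepsilon(t)=m(t,\delta)+\varepsilon(t).
\]
The same lemma gives
$m(t,\delta)\leq(2-\deg Q_2)^+T(t,y)+\varepsilon(t)$. Hence
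\[
2\deg P_1\cdot T(t,x)\leq(2-\deg Q_2)^+T(t,y)+\varepsilon(t),
\]
and by symmetry
\[
2\deg P_2\cdot T(t,y)\leq(2-\deg Q_1)^+T(t,x)+\varepsilon(t).
\]
If neither $P_1$ nor $P_2$ is constant, these inequalities force
$Q_1=Q_2=1$. Then $P_1(x)x'=\pm P_2(y)y'$, and so $A_1(x)=A_2(y)$ with
nonconstant polynomials $A_1$ and $A_2$. It follows that both $x$ and $y$
tend to $\infty$, which is a contradiction.\qed

\section{Proof of the theorem}
Suppose that $g$ and $k$ are algebraically independent. We arrange
that~\eqref{scale} holds and take $f_0$, $h_0$ and $\ell$ from
Lemma~\ref{left}. If $f_0$ is transcendental, then Lemma~\ref{regular}
applies. If it is also special, then~\eqref{concl} holds with $G=ag+b$,
$\varphi=\pm h_0$ and an affine $L$. We may thus assume that $f_0$ is either
a polynomial, or transcendental and not special.

Let $X$ be the normalization of the irreducible component of
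$\{(u,v):f(u)=h(v)\}$ which contains the image of $(g,k)$. Then
$g=g_1(\tau)$ and $k=k_1(\tau)$, where $\tau:\C\to X$ is nonconstant and
$(g_1,k_1):X\to\C^2$ is proper. As $X$ is neither compact nor hyperbolic, we
may take $X=\C$ or $X=\C^*$. We have $f_0(g_1)=h_0(k_1)$. By algebraic
independence, $g_1$ or $k_1$ has an essential singularity at an end of $X$.

{\em Case 1: $k_1$ has an essential singularity.}
Then $k_1$ takes some value $v_0$ infinitely often. By properness, $g_1$
takes infinitely many values on $k_1^{-1}(v_0)$. Since $\tau$ omits at most
one point, $g$ takes infinitely many values on $k^{-1}(v_0)$. Hence $f_0$ is
transcendental, and for every $N$ there is an $N$-curve on which the $u_j$
are distinct. As $f_0$ is not special, Lemma~\ref{zeros} gives $\lambda>0$.

The function $B$ in~\eqref{defB} lies in $\cK$, and it is a meromorphic
function of $v$ in $\C$. By Lemma~\ref{stein} with $w=v$, it is rational. We
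can therefore apply Lemma~\ref{taut} to $f_0(g_1)=h_0(k_1)$ at the end where
$k_1$ has an essential singularity. It shows that $h_0$ is special.
Thus~\eqref{concl} holds with $(f,g)$ and $(h,k)$ interchanged and with an
affine $L$.

{\em Case 2: $k_1$ is a Laurent polynomial.}
Then $k_1$ has a pole at each end of $X$. Otherwise $g_1$ would have a pole
there, by properness, while $f(g_1)=h(k_1)$ would be bounded. So
$k_1:X\to\C$ is a finite branched covering. Let $\hat X\to X\to\C$ be its
Galois closure, with group $\Pi$, and let $X=\hat X/\Pi_1$. Let $x$ be the
lift of $g_1$ to $\hat X$, and put $x_\pi=x\circ\pi$ for $\pi\in\Pi$. Then
$f_0(x_\pi)=f_0(x)$, and $x$ has an essential singularity at some puncture
of $\hat X$.

We claim that $x$ and $x_\pi$ are algebraically dependent. This is clear if
$f_0$ is a polynomial. Suppose that $f_0$ is transcendental and that the
claim fails. Let $Y_\pi$ be the normalization of the irreducible component
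of $\{(u,u'):f_0(u)=f_0(u')\}$ which contains the image of $(x,x_\pi)$.

If $Y_\pi$ is $\C$ or $\C^*$, then one of its two coordinate functions has an
essential singularity at an end, and Lemma~\ref{taut} applies at that end
with $f_1=f_2=f_0$. Otherwise $Y_\pi$ is hyperbolic. By Kwack's
theorem~\cite{Kwa}, a holomorphic map from a punctured disk into a
hyperbolic surface extends to the puncture if it converges along some
sequence tending to the puncture. Since $x$ does not extend, the map
$\hat X\to Y_\pi$ leaves every compact set at the puncture considered. Thus
$|x|+|x_\pi|\to\infty$ there, and Lemma~\ref{taut} applies to $x$ and
$x_\pi$. In both cases $f_0$ is special, a contradiction. This proves the
claim.

It follows that $(x_\pi)_{\pi\in\Pi}$ maps $\hat X$ into an irreducible
affine algebraic curve. Let $Y$ be its normalization. Since $x$ has an
essential singularity, the big Picard theorem shows that $Y$ is not
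hyperbolic. So $Y$ is $\C$ or $\C^*$. The group $\Pi$ permutes the $x_\pi$
and hence acts on $Y$, and the map $\hat X\to Y$ is equivariant. We obtain a
commutative diagram
\[
\begin{array}{ccc}
X=\hat X/\Pi_1&\stackrel{G_1}{\longrightarrow}&Y/\Pi_1\\[2pt]
{\scriptstyle k_1}\big\downarrow&&\big\downarrow{\scriptstyle E}\\[2pt]
\C=\hat X/\Pi&\stackrel{\varphi}{\longrightarrow}&Y/\Pi.
\end{array}
\]
A finite group of automorphisms of $\C$ or $\C^*$ is either a cyclic group
of rotations, or is generated by such a group and a map $z\mapsto c/z$.
Hence $Y/\Pi_1$ and $Y/\Pi$ are $\C$ or $\C^*$, and in suitable coordinates
$E$ is $z^n$, $z^n+z^{-n}$ or $T_n$.

As a regular function on $Y$, the coordinate $x$ is invariant under $\Pi_1$,
so it defines a Laurent polynomial $L$ on $Y/\Pi_1$. The function $f(x)$ is
invariant under $\Pi$. Thus $f(L)=\ell(E)$, where $\ell$ now denotes a
holomorphic function on $Y/\Pi$. With $G=G_1(\tau)$ we have $g=L(G)$ and
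$E(G)=\varphi(k)$. Finally $h(k)=f(g)=\ell(\varphi(k))$, so that
$h=\ell(\varphi)$. This proves~\eqref{concl}.\qed

\medskip
{\em Proof of Corollary~\ref{cor1}}.
By Steinmetz's theorem~\cite{Ste}, the left factors $f$ and $h$ of $F$
satisfy algebraic differential equations. By~\eqref{polya}, the right
factors $g$ and $k$ have finite iterated order. So the theorem
applies.\qed

\medskip
{\em Proof of Corollary~\ref{cor2}}.
Suppose first that $g$ and $k$ are algebraically dependent. Any two branches
of $g\circ k^{-1}$ then parametrize an algebraic curve on which
$f(x)=f(y)$, and so they coincide. Suppose next that~\eqref{concl} holds.
The set where $E(x)=E(y)$ is a union of algebraic curves, and on each of
them $f(L(x))=f(L(y))$. Since $f$ is rigid, $L$ is constant on the fibres of
$E$. In both cases $g=\varphi_1(k)$ with $\varphi_1$ holomorphic in $k(\C)$,
and $h=f(\varphi_1)$ there. The last equation shows that $\varphi_1$ is
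bounded near a value omitted by $k$. Hence $\varphi_1$ is entire. The case
where $(f,g)$ and $(h,k)$ are interchanged is symmetric.\qed

\end{document}
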